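\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\eps{\varepsilon}
\def\e{\mathrm{e}}
\def\dif{\mathrm{d}}
\def\mE{\mathbb{E}}
\def\mP{\mathbb{P}}
\def\mR{\mathbb{R}}
\def\mI{\mathbb{I}}
\def\cV{\mathcal{V}}
\def\fm{\mathfrak{m}}
\def\Var{\operatorname{Var}}
\def\gap{\operatorname{gap}}
\def\TV{\mathrm{TV}}
\def\<{\langle}
\def\>{\rangle}
\def\leq{\leqslant}
\def\geq{\geqslant}
\allowdisplaybreaks

\begin{document}

\title[The complexity of heavy-tailed sampling]
{The complexity of heavy-tailed sampling and a phase transition in the tail index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
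Let $\beta>0$, $\kappa>1$ and $d\in\mathbb N$. Consider the probability measure
$$
\mu(\dif x)\propto V(x)^{-(d+\beta)/2}\dif x
$$
on $\mR^d$, where $V$ is positive and strongly convex with condition number at most $\kappa$, so that $\beta$ is the tail index. We determine, up to logarithmic factors, how many evaluations of $V$ are necessary and sufficient to sample from $\mu$. The answer is $d$ when $\beta/d$ stays above $\frac{\kappa-1}{\kappa+1}$, and $d^3/\beta$ when it stays below. The upper bounds are polylogarithmic in the accuracy and need no finite mean. The lower bounds hold for all algorithms, including discretizations of SDEs driven by stable processes. With gradient evaluations, about $d^2/\beta$ queries are still necessary below the threshold, whereas about $\sqrt d$ suffice above it. As an application, we show that at the same threshold the worst-case spectral gap of the weighted Langevin diffusion drops from order $d$ to $\e^{-cd}$.
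\end{abstract}

\maketitle

\section{Introduction}

Let $\mu(\dif x)\propto\e^{-U(x)}\dif x$ be a probability measure on $\mR^d$. Most methods for sampling from $\mu$ are modelled on the Langevin equation
\begin{equation}\label{Lan}
\dif X_t=-\nabla U(X_t)\dif t+\sqrt2\,\dif W_t,
\end{equation}
where $W$ is a Brownian motion. If $U$ is strongly convex with bounded condition number, a sample of high accuracy can be produced from about $d$ values of $U$ \cite{ALPW24}, or from about $\sqrt d$ values of $(U,\nabla U)$ \cite{AC24,FYC23}. If $\mu$ has polynomial tails, then \eqref{Lan} is not exponentially ergodic and its discretization is provably slow (cf. \cite{RT96,MFHBE23}).

\medskip

One remedy is to replace $W$ by an $\alpha$-stable process $L^\alpha$ \cite{S17,HMW21}. In particular, Zhang and Zhang \cite{ZZ23} found an explicit vector field $B$ and an explicit function $\varrho_\alpha$, both independent of $U$, such that
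\begin{equation}\label{ZZ}
\dif X_t=(B\e^{U})(X_t)\dif t+(\varrho_\alpha\e^{U})^{1/\alpha}(X_{t-})\dif L^\alpha_t
\end{equation}
converges to $\mu$ exponentially fast whenever $U$ is locally Lipschitz, $U(x)\geq(d+\beta)\log|x|-C$ and $\alpha\leq\beta$. However, a rate in continuous time does not measure the cost of a sample, since a time change can improve the rate without saving any work. The question behind these constructions is therefore: \emph{how many evaluations of the density does one heavy-tailed sample cost, and is this more than for light tails?}

\medskip

We answer this question for the heavy-tailed counterpart of the standard class of well-conditioned log-concave measures. Our contributions are the following.
\begin{enumerate}[(i)]
\item For every tail index $\beta>0$ we give a sampler whose cost is polynomial in $d$ and $1/\beta$, and polylogarithmic in the accuracy.
\item We prove lower bounds valid for all algorithms. For density evaluations they match the upper bounds, and they show that the complexity jumps at an explicit critical tail index.
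\end{enumerate}

For $0<m\leq M$, we write $m\mI\leq\nabla^2g\leq M\mI$ if $g-\frac m2|\cdot|^2$ and $\frac M2|\cdot|^2-g$ are convex. Given $\kappa\geq1$, let $\cV_\kappa$ be the set of functions $V:\mR^d\to\mR$ satisfying
\begin{enumerate}
\item[{\bf (H$_\kappa$)}] $V(0)=1$, $\nabla V(0)=0$ and $2\mI\leq\nabla^2V\leq2\kappa\mI$.
\end{enumerate}
Every positive strongly convex function with condition number at most $\kappa$ takes this form after a translation, a dilation and multiplication by a constant. For $\beta>0$, our targets are
\begin{equation}\label{target}
\mu_V(\dif x)\propto V(x)^{-p}\dif x,\qquad p:=\frac{d+\beta}2,\qquad V\in\cV_\kappa .
\end{equation}
Their moments of positive order are finite exactly below the order $\beta$. For $\kappa=1$ we get a multivariate Student law with $\beta$ degrees of freedom. Letting $\beta\to\infty$ and rescaling, we get the log-concave measures with condition number $\kappa$. Sampling from targets of the form \eqref{target} was studied in \cite{HFBE24}.

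An \emph{algorithm} knows $d,\beta,\kappa$ and the accuracy $\eps$. It may use randomness and arbitrary measurable computations, but it learns about $V$ only through adaptively chosen queries. A query of order zero at $x$ returns $V(x)$, and a query of order one returns $(V(x),\nabla V(x))$. The answers are exact. It is equivalent to query $U=p\log V$. For $i=0,1$, let $Q_i=Q_i(d,\beta,\kappa,\eps)$ be the infimum of the numbers $N$ for which there is an algorithm that, for every $V\in\cV_\kappa$, makes at most $N$ queries of order $i$ in expectation and returns a point $Y$ with
$$
\|\mathrm{Law}(Y)-\mu_V\|_{\TV}:=\sup_A|\mP(Y\in A)-\mu_V(A)|\leq\eps .
$$
Throughout the paper we put
\begin{equation}\label{bc}
\beta_c:=\frac{\kappa-1}{\kappa+1}\,d,\qquad \Lambda:=\log\frac{\kappa d(1+1/\beta)}{\eps}.
\end{equation}

We can now state our main theorem.

\begin{theorem}\label{Main}
Let $\kappa>1$ and $\delta\in(0,1)$. There are constants $c,C,d_0>0$, depending only on $\kappa$ and $\delta$, such that the following holds for all $d\geq d_0$ and $\eps\in(0,\frac14]$.
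\begin{enumerate}[(i)]
\item If $\beta\geq\beta_c+\delta d$, then
$$
c\,d\leq Q_0\leq C d\,\Lambda^C,\qquad Q_1\leq C\sqrt d\,\Lambda^C .
$$
\item If $\e^{-cd}\leq\beta\leq\beta_c-\delta d$, then
$$
\frac{c\,d^3}{\beta\log^2(2d/\beta)}\leq Q_0\leq\frac{Cd^3}{\beta}\Lambda^C,\qquad
\frac{c\,d^2}{\beta\log^2(2d/\beta)}\leq Q_1\leq\frac{Cd^{5/2}}{\beta}\Lambda^C .
$$
\end{enumerate}
\end{theorem}

\begin{remark}
The upper bounds in (ii) hold for all $d\geq1$ and $\beta\in(0,2d]$, and all upper bounds are linear in $\kappa$ up to logarithms. The bounds for $Q_1$ in (ii) do not match. They differ by the cost of one log-concave sample, so any improvement of Theorem \ref{LC}(ii) narrows the gap by the same factor. We do not determine the optimal dependence on $\kappa$, or the complexity when $\beta-\beta_c=o(d)$.
\end{remark}

\begin{remark}
The coefficients of \eqref{ZZ} involve only values of $U$. Hence the lower bound for $Q_0$ applies to every discretization based on evaluating them, whatever the index $\alpha$ and the step sizes. Moreover, the jump at $\beta_c$ is not caused by mass at very distant scales. In case (ii), $c\,d^2$ values or $c\,d$ gradients remain necessary when $99\%$ of the mass is promised to lie in a known annulus $\{r\leq|x|\leq\kappa r\}$ (take $J=100$ in Lemma \ref{Low}).
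\end{remark}

The next two examples show what the theorem says in concrete cases.

\begin{example}
Let $\kappa=1.01$. Sampling from the light-tailed density $\e^{-V}$ costs at most about $d$ values or $\sqrt d$ gradients. The Cauchy-type density $V^{-(d+1)/2}$ has the same level sets. Yet in the worst case it costs about $d^3$ values, and at least about $d^2$ gradients.
\end{example}

\begin{example}
Consider ridge regression with data $(a_i,y_i)$ and a loss $\rho\geq0$ with $0\leq\rho''\leq2$, such as Huber's loss. Put
$$
V(x)=1+|x|^2+\sum_i\rho(y_i-\<a_i,x\>).
$$
A Gibbs posterior with an unknown precision $t>0$ has joint density proportional to $t^{p-1}\e^{-tV(x)}$. Once $V$ is normalized at its minimizer, the law of $x$ is of the form \eqref{target} with $\kappa=1+\|\sum_ia_i\otimes a_i\|$. Our samplers apply for every $p>d/2$, that is, whenever this posterior is proper.
\end{example}

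Apart from stable noises, the known approaches to heavy-tailed sampling include transformations of the state space \cite{JG12,YLR24} and diffusions with growing coefficients \cite{HFBE24}. The work closest to ours is \cite{HFBE24}. It gives bounds for \eqref{target} that are polynomial in $d$ and $1/\eps$, under a contractivity condition which requires finite variance and which, imposed on the whole class, forces $\beta\gtrsim(\kappa-1)d$. For general convex $V$, isoperimetric inequalities and sampling algorithms are available when $p$ is at least about $d$ \cite{BL09,CDV09,Ng14}, and \cite{CDV09} shows that isoperimetry breaks down for smaller $p$. This agrees with the limit $\beta_c\to d$ as $\kappa\to\infty$. In \cite{HMBE24} it is proved that proximal samplers with a Gaussian oracle need a number of steps polynomial in $1/\eps$ on heavy-tailed targets, while a stable oracle gives $\log(1/\eps)$ steps under a fractional Poincar\'e inequality. The lower bounds of \cite{HMBE24,MFHBE23} concern particular algorithms. Lower bounds for all algorithms are known for ill-conditioned Gaussians \cite{CDLLN24}, for general multimodal targets \cite{HZ25}, and for volumes and normalizing constants \cite{RV08,GLL20}. As far as we know, Theorem \ref{Main} is the first separation between light and heavy tails that holds for all algorithms.

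\smallskip

Our proofs start from the classical representation of $\mu_V$ as a mixture of the log-concave measures proportional to $\e^{-tV}$ (cf. \cite{AM74}), so that only the inverse temperature $t$ has to be sampled. The variance of $tV$ under $\e^{-tV}$ is at most $(d+\beta_c)/2$. When $p-1$ exceeds this number, alternately resampling $x$ and $t$ is a contraction. In the other regime we estimate the law of $t$ by annealing \cite{N01,CV18}, and remove the error by rejection with an almost unbiased estimator, in the spirit of \cite{AR09}. The main new ingredient is the lower bound. Below the threshold, $\mu_V$ can be proportional to the scale-invariant measure $|x|^{-d}\dif x$ on a number of consecutive shells of order $d/\beta$. On each shell we plant a random quadratic form, that is, a spherical Sherrington--Kirkpatrick model at high temperature (cf. \cite{BaL16}). Raising the variance of one form by a relative amount of order $d^{-1}\log(2d/\beta)$ moves most of the mass to its shell, while detecting this change takes about $d^2$ measurements per shell. Random matrices were used in different ways for the lower bounds of \cite{RV08,CDLLN24}.

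\smallskip

The rest of the paper is arranged as follows. Section 2 collects facts about log-concave measures and adaptive measurements. Theorem \ref{Main} is proved in Section 3. Section 4 shows that $\beta_c$ is also the threshold for fast ergodicity of the weighted Langevin diffusion. The Appendix contains a proof of the variance bound.

\section{Preliminaries}

For a strongly convex function $g$, let $\rho_g$ be the probability measure proportional to $\e^{-g(x)}\dif x$. We use two known samplers. Part (i) below is the mixing bound for the random walk Metropolis algorithm with a Gaussian start \cite{ALPW24}. Part (ii) is from \cite{FYC23}; see also \cite{AC24}.

\begin{theorem}\label{LC}
There is an absolute constant $C$ with the following property. Let $m\mI\leq\nabla^2g\leq\kappa m\mI$ and $\nabla g(0)=0$, where $m$ and $\kappa$ are known, and let $\eps\in(0,\frac14]$. One can sample from $\rho_g$ with total variation error at most $\eps$ using, in expectation,
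\begin{enumerate}[(i)]
\item at most $C\kappa d\log^C(\kappa d/\eps)$ values of $g$, or
\item at most $C\kappa\sqrt d\log^C(\kappa d/\eps)$ values of $(g,\nabla g)$.
\end{enumerate}
\end{theorem}

Suppose that $m\mI\leq\nabla^2g\leq M\mI$, $g(0)=0$ and $\nabla g(0)=0$. Integration by parts gives $\rho_g(\<x,\nabla g\>)=d$. By convexity and the Poincar\'e inequality (cf. \cite{BGL14}),
\begin{equation}\label{basic}
\rho_g(g)\leq d,\qquad\rho_g(|x|^2)\leq\frac dm,\qquad\Var_{\rho_g}(\varphi)\leq\frac1m\rho_g(|\nabla\varphi|^2).
\end{equation}
The threshold $\beta_c$ comes from the next estimate. It refines the bound $\Var_{\rho_g}(g)\leq d$ of \cite{Ng14} and follows from the dimensional Brascamp--Lieb inequalities of \cite{BGG18}. A direct proof is given in the Appendix.

\begin{lemma}\label{Heat}
If $m\mI\leq\nabla^2g\leq\kappa m\mI$, then
$$
\Var_{\rho_g}(g)\leq\frac{\kappa d}{\kappa+1}=\frac{d+\beta_c}2 .
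$$
\end{lemma}

Fix $V\in\cV_\kappa$ and put $f:=V-1$ and $k:=f-|\cdot|^2$. Then $k$ is convex and $0\leq k\leq(\kappa-1)|\cdot|^2$. By a \emph{log-concave sample} we mean an exact draw from $\rho_g$, where
\begin{equation}\label{gab}
g=a|\cdot|^2+bk,\qquad0<b\leq a .
\end{equation}
Such a function satisfies $2a\mI\leq\nabla^2g\leq2\kappa a\mI$, and one query of $g$ costs one query of $V$. For $t>0$ and $s\in\mR$, define
$$
\nu_t:=\rho_{tf},\qquad F(s):=\log\Big((\e^s/\pi)^{d/2}\int_{\mR^d}\exp(-\e^sf(x))\dif x\Big).
$$
Let $\gamma$ be the gamma distribution with density $t^{\beta/2-1}\e^{-t}/\Gamma(\beta/2)$.

\begin{lemma}\label{Mix}
Let $(X,\tau)$ have density proportional to $t^{p-1}\e^{-tV(x)}$ on $\mR^d\times(0,\infty)$. Then $X$ has law $\mu_V$, and $\tau$ has law
$$
\fm(\dif t)\propto\e^{F(\log t)}\gamma(\dif t).
$$
Given $\tau$, the law of $X$ is $\nu_\tau$. Given $X$, the variable $\tau V(X)$ is gamma distributed with shape $p$ and rate $1$. Moreover,
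\begin{equation}\label{Fb}
\fm\leq\kappa^{d/2}\gamma,\qquad|F'|\leq\frac d2,\qquad\|\nu_t-\nu_{t'}\|_{\TV}\leq\frac{\sqrt d}2\,|\log(t/t')| .
\end{equation}
\end{lemma}

\begin{proof}
The marginal and conditional laws are read off from the joint density. Since $|x|^2\leq f(x)\leq\kappa|x|^2$, we have $\kappa^{-d/2}\leq\e^F\leq1$, which gives the first bound. With $t=\e^s$ we have $F'(s)=\frac d2-\nu_t(tf)$, so the second bound follows from \eqref{basic}. Finally, for a Borel set $A$, Lemma \ref{Heat} gives
$$
\Big|\frac{\dif}{\dif s}\nu_{\e^s}(A)\Big|=|\mathrm{Cov}_{\nu_t}(\mathbf 1_A,tf)|\leq\frac{\sqrt d}2 .\qedhere
$$
\end{proof}

For the lower bounds we need to know how much adaptive linear measurements reveal about Gaussian vectors. Let $G_1,\dots,G_J$ be independent standard Gaussian vectors in a Euclidean space $E$, and let $A_j=\sigma_jG_j$ with $\sigma_j>0$. A \emph{measurement} consists in choosing an index $j$ and a vector $u\in E$, and observing $\<u,A_j\>$.

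\begin{lemma}\label{Info}
Suppose that a randomized procedure makes at most $n$ adaptive measurements and returns $Y$.
\begin{enumerate}[(i)]
\item Let $a>0$. Let $P_0$ be the law of $Y$ when all $\sigma_i^2$ equal $\sigma^2$, and let $P_j$ be its law when $\sigma_j^2$ alone is changed to $(1+a)\sigma^2$. Then
$$
\sum_{j=1}^J\|P_0-P_j\|_{\TV}^2\leq\frac{na^2}8 .
$$
\item If $J=1$ and $Y$ is a unit vector of $E$, then $\mE\<Y,A_1\>^2\leq(n+1)\sigma_1^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace each $u$ by its normalized component orthogonal to the vectors used earlier with the same index, and omit the measurement if this component is zero. The original answers can be recovered from the new ones. By induction, given the past, the projections of the $A_j$ onto the orthogonal complements of the used vectors are independent centred Gaussian vectors with covariance $\sigma_j^2\mI$ on those complements. Thus, given the past, a new answer with index $j$ has law $N(0,\sigma_j^2)$.

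(i) The relative entropy of $N(0,\sigma^2)$ with respect to $N(0,(1+a)\sigma^2)$ equals
$$
\frac12\Big(\log(1+a)-\frac a{1+a}\Big)\leq\frac{a^2}4 .
$$
Let $n_j$ be the expected number of measurements with index $j$ when all variances equal $\sigma^2$. By the chain rule and the data processing inequality, the relative entropy of $P_0$ with respect to $P_j$ is at most $n_ja^2/4$. Since $\sum_jn_j\leq n$, Pinsker's inequality gives (i).

(ii) Add a last measurement with $u=Y$. Then $Y$ lies in the span of the orthonormal vectors used, so $\<Y,A_1\>^2$ is at most the sum of the squared answers. There are at most $n+1$ of them.
\end{proof}

\section{Proof of Theorem \ref{Main}}

The first three lemmas give the upper bounds in terms of log-concave samples. In these lemmas $C$ denotes an absolute constant. We begin above the threshold.

\begin{lemma}[\bf Contraction]\label{Con}
Suppose that $\beta>\beta_c+2$, and let
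$$
\lambda:=\frac{d+\beta_c}{d+\beta-2}<1 .
$$
Start from $t_0=p-1$. Given $t_n$, draw $X_n$ from $\nu_{t_n}$ and put $t_{n+1}=\Gamma_n/V(X_n)$, where the $\Gamma_n$ are independent gamma variables with shape $p$ and rate $1$. Then
$$
\|\mathrm{Law}(X_n)-\mu_V\|_{\TV}\leq\frac{\sqrt d\,\lambda^n}{1-\lambda},\qquad n\geq1 .
$$
\end{lemma}

\begin{proof}
By Lemma \ref{Mix}, $\fm$ is invariant for the chain $(t_n)$. We work with the temperature $T_n:=1/t_n$. Put $H(T):=\nu_{1/T}(V)$. By \eqref{basic}, $H(0+)=1$, and by Lemma \ref{Heat},
\begin{equation}\label{H}
0\leq H'(T)=\Var_{\nu_{1/T}}(f/T)\leq\frac{d+\beta_c}2=\lambda(p-1).
\end{equation}
If $T<\widetilde T$, the density of $\nu_{1/\widetilde T}$ with respect to $\nu_{1/T}$ is an increasing function of $V$. Hence the law of $V$ under $\nu_{1/T}$ increases stochastically with $T$. We couple two copies of the chain by using the same $\Gamma_n$ and the monotone coupling of $V(X_n)$ and $V(\widetilde X_n)$. Then
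\begin{equation}\label{VV}
\mE\big(|V(X_n)-V(\widetilde X_n)|\,\big|\,T_n,\widetilde T_n\big)=|H(T_n)-H(\widetilde T_n)|\leq\lambda(p-1)|T_n-\widetilde T_n| .
\end{equation}
Since $\mE\Gamma_n^{-1}=1/(p-1)$, it follows that
\begin{equation}\label{W1}
\mE\big(|T_{n+1}-\widetilde T_{n+1}|\,\big|\,T_n,\widetilde T_n\big)\leq\lambda|T_n-\widetilde T_n| .
\end{equation}

Let the second copy be stationary. As $\beta>2$, we have $\mE\widetilde T_0<\infty$ by \eqref{Fb}. By stationarity and \eqref{H},
$$
\mE\widetilde T_0=\frac{\mE H(\widetilde T_0)}{p-1}\leq\frac1{p-1}+\lambda\mE\widetilde T_0,
\qquad\text{so}\qquad
\mE|T_0-\widetilde T_0|\leq\frac2{(p-1)(1-\lambda)} .
$$
Using $V\geq1$, \eqref{VV} and \eqref{W1}, we obtain
$$
\mE|\log(t_n/\widetilde t_n)|\leq\mE|V(X_{n-1})-V(\widetilde X_{n-1})|\leq\frac{2\lambda^n}{1-\lambda} .
$$
The last bound in \eqref{Fb} completes the proof.
\end{proof}

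For smaller $\beta$ we estimate the function $F$ instead.

\begin{lemma}[\bf Annealing]\label{Ann}
Let $s\in\mR$ and $\zeta\in(0,\frac14]$. From at most $Cd\log^4(\kappa d/\zeta)$ log-concave samples and the values of $V$ at these samples, one can compute a random step function $\widehat F$ on $[s-1,s]$ such that
\begin{equation}\label{A1}
\mP\Big(\sup_{[s-1,s]}|\widehat F-F|>2\Big)\leq\zeta,
\end{equation}
and, for every $y\geq F(s)+2$,
\begin{equation}\label{A2}
(1-\zeta)\e^{F(s)}\leq\mE\big(\e^{\widehat F(s)}\wedge\e^y\big)\leq\e^\zeta\e^{F(s)} .
\end{equation}
\end{lemma}

\begin{proof}
Put $t=\e^s$, $L=\log(\kappa d/\zeta)$, $\theta=L+3$ and $h=1/(4d\theta^3)$. Let $n_1=\lceil L/h\rceil$ and $n=n_1+\lceil1/h\rceil$. Then $nh\leq\theta$, so $n\leq4d\theta^4$. For $0\leq i\leq n$, define
$$
a_i:=t(1-h)^{i-n_1},\qquad g_i:=a_i|\cdot|^2+(a_i\wedge t)k,\qquad Z_i:=\int_{\mR^d}\e^{-g_i(x)}\dif x .
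$$
Each $g_i$ is of the form \eqref{gab}, and $g_i=a_if$ for $i\geq n_1$. Moreover,
$$
g_{i+1}=g_i-hD_i,\qquad\text{where}\quad D_i:=\begin{cases}a_i|\cdot|^2,&i<n_1,\\ g_i,&i\geq n_1.\end{cases}
$$
Draw independent $X_i$ with laws $\rho_{g_i}$, $0\leq i<n$, and put $R_i=\e^{hD_i(X_i)}$. Then $\mE R_i=Z_{i+1}/Z_i$, and $M_j:=\prod_{i<j}(R_i/\mE R_i)$ is a martingale with mean one.

Let $\psi_i(u):=\log\mE\e^{uD_i(X_i)}$ for $|u|\leq\frac12$. Then $\psi_i''(u)$ is the variance of $D_i$ under $\rho_{g_i-uD_i}$. For $i<n_1$ we have $\nabla^2(g_i-uD_i)\geq a_i\mI$, and \eqref{basic} bounds this variance by $a_i^{-1}\cdot4a_i^2\cdot d/a_i=4d$. For $i\geq n_1$, Lemma \ref{Heat} bounds it by $d/(1-u)^2\leq4d$. Hence
$$
0\leq\psi_i(u)-u\psi_i'(0)\leq2du^2 .
$$
Since $\theta\geq1$ and $\theta h\leq\frac12$, for all $j\leq n$ we get
$$
\log\mE M_j^{\pm\theta}=\sum_{i<j}\big(\psi_i(\pm\theta h)\mp\theta\psi_i(h)\big)\leq4d\theta^2h^2n\leq1 .
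$$
By Doob's inequality for the submartingales $M_j^{\pm\theta}$, and by Markov's inequality,
\begin{equation}\label{Doob}
\mP\Big(\max_{j\leq n}|\log M_j|>1\Big)\leq2\e^{1-\theta}\leq\zeta,\qquad
\mE(M_{n_1};M_{n_1}>\e)\leq\e^{2-\theta}\leq\zeta .
\end{equation}

For $n_1\leq j\leq n$, put $s_j=\log a_j$ and define
$$
\e^{\widehat F(s_j)}:=(a_j/a_0)^{d/2}\prod_{i<j}R_i=b\,\e^{F(s_j)}M_j,\qquad b:=\frac{(\pi/a_0)^{d/2}}{Z_0} .
$$
As $a_0\geq t\kappa d/\zeta$, we have $1\leq b\leq(1+t\kappa/a_0)^{d/2}\leq\e^\zeta$. The points $s_j$ decrease from $s_{n_1}=s$ to $s_n\leq s-1$ in steps of length at most $2h$. Extend $\widehat F$ to $[s-1,s]$ by its value at a nearest such point. By \eqref{Fb},
$$
\sup_{[s-1,s]}|\widehat F-F|\leq\zeta+dh+\max_{j\leq n}|\log M_j| .
$$
Now \eqref{A1} follows from the first estimate in \eqref{Doob}, and \eqref{A2} follows from the second one together with $\mE M_{n_1}=1$.
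\end{proof}

\begin{lemma}[\bf High accuracy]\label{Rej}
Let $0<\beta\leq2d$ and $\eps\in(0,\frac14]$. One can sample from $\mu_V$ with total variation error at most $\eps/2$ from at most $Cd^2\Lambda^5/\beta$ log-concave samples and the values of $V$ at these samples.
\end{lemma}

\begin{proof}
Let $I=[t_-,t_+]$, where
$$
t_-^{\beta/2}=\eps\kappa^{-d/2}/32,\qquad t_+=\beta+d\log\kappa+2\log(16/\eps).
$$
We have $\gamma((0,t_-))\leq2t_-^{\beta/2}$ and $\gamma((t_+,\infty))\leq2^{\beta/2}\e^{-t_+/2}$. So \eqref{Fb} gives $\fm(I^c)\leq\eps/8$. Put
$$
J:=\lceil\log(t_+/t_-)\rceil\leq Cd\Lambda/\beta,\qquad\zeta:=\eps/(32J),\qquad N:=\lceil2\e^6\log(8/\eps)\rceil .
$$
The algorithm has three stages.
\begin{enumerate}[(a)]
\item Cover $[\log t_-,\log t_+]$ by $J$ unit intervals and apply Lemma \ref{Ann} on each of them. This gives a step function $\overline F$.
\item Draw $t$ from the probability measure proportional to $\mathbf 1_I(t)\e^{\overline F(\log t)}\gamma(\dif t)$. Apply Lemma \ref{Ann} afresh at $s=\log t$, and accept $t$ with probability
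$$
1\wedge\exp\big(\widehat F(s)-\overline F(s)-4\big).
$$
Repeat until some $t$ is accepted, but at most $N$ times.
\item Return a draw from $\nu_t$, or return $0$ if nothing was accepted.
\end{enumerate}

By \eqref{A1}, $\sup|\overline F-F|\leq2$ with probability at least $1-\eps/32$. Condition on such an $\overline F$. By \eqref{A2} with $y=\overline F(s)+4$, a proposal $t=\e^s$ is accepted with probability
$$
u(s)\,\e^{F(s)-\overline F(s)-4}\geq\e^{-6}/2,\qquad\text{where}\quad1-\zeta\leq u(s)\leq\e^\zeta .
$$
Thus all $N$ trials fail with probability at most $\eps/8$. An accepted value has law proportional to $u(\log t)\mathbf 1_I(t)\fm(\dif t)$, which is within $1-(1-\zeta)\e^{-\zeta}\leq\eps/16$ of $\fm(\cdot\,|I)$ in total variation. By Lemma \ref{Mix}, the total error is at most $(\frac18+\frac1{32}+\frac18+\frac1{16})\eps<\eps/2$. The number of samples is at most $C(J+N)d\log^4(\kappa d/\zeta)\leq Cd^2\Lambda^5/\beta$.
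\end{proof}

We turn to the lower bounds. From now on, constants depend only on $\kappa$ and $\delta$. Until the end of Lemma \ref{Low} we assume that $0<\beta\leq\beta_c-\delta d$. Then $d/2<p<d$, and
$$
2>q:=\frac dp\geq q_0:=\frac{2}{\frac{2\kappa}{\kappa+1}-\delta}>1+\frac1\kappa .
$$
The last inequality is where the threshold enters. It allows us to define
$$
\omega:=\big(\kappa(q_0-1)\big)^{1/3}>1,\qquad w:=\frac{\log\omega}{200},
$$
and we note that $\omega^3<\kappa$. Let $r_1<r_2$ be given by $\kappa r_1^2/\omega=d/\beta$ and $(r_2/r_1)^{2-q}=\omega$. Put
\begin{equation}\label{v}
v(r):=\begin{cases}
1+\kappa r^2/\omega,&r\leq r_1,\\
(1+d/\beta)(r/r_1)^q,&r_1\leq r\leq r_2,\\
v(r_2)+\kappa(r^2-r_2^2)/\omega^2,&r\geq r_2 .
\end{cases}
\end{equation}
We use the coordinates $r=|x|$, $\ell=\log(r/r_1)$ and $\xi=x/|x|$, and write $\dif\xi$ for the uniform probability measure on the unit sphere. Since $\log(r_2/r_1)=\frac{d+\beta}{2\beta}\log\omega\geq100wd/\beta$, the disjoint shells
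$$
S_j:=\{x:(j-1)w<\ell<jw\},\qquad1\leq j\leq100d/\beta,
$$
lie in $\{r_1<r<r_2\}$.

\begin{lemma}[\bf A scale-invariant profile]\label{Flat}
We have $2\omega\mI\leq\nabla^2[v(|x|)]\leq(2\kappa/\omega)\mI$. Up to a constant factor, the measure $v(|x|)^{-p}\dif x$ equals $b(\ell)\dif\ell\dif\xi$, where
\begin{equation}\label{b}
b=1\ \text{ on }[0,\log(r_2/r_1)],\qquad\int_\mR b(\ell)\dif\ell\leq Cd/\beta .
\end{equation}
Moreover, there is a constant $a_*>0$ such that $v(|x|)\e^{\Phi(x)}$ belongs to $\cV_\kappa$ for every smooth $\Phi$ with compact support in $\{r_1<r<r_2\}$ and
\begin{equation}\label{Phi}
[\Phi]:=\sup_x\big(|\Phi|+r|\nabla\Phi|+r^2\|\nabla^2\Phi\|\big)\leq a_* .
\end{equation}
\end{lemma}

\begin{proof}
By the choice of $r_1$ and $r_2$, the function $v$ is $C^1$. The eigenvalues of the Hessian of $v(|x|)$ are $v'/r$ and $v''$. They equal $2\kappa/\omega$ for $r<r_1$, and $2\kappa/\omega^2\geq2\omega$ for $r>r_2$. In between,
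$$
\frac{v'}r=\frac{2\kappa}\omega\Big(\frac r{r_1}\Big)^{q-2}\in\Big[\frac{2\kappa}{\omega^2},\frac{2\kappa}\omega\Big],\qquad
\frac{v'}r\geq v''=(q-1)\frac{v'}r\geq\frac{2\kappa(q_0-1)}{\omega^2}=2\omega .
$$
This proves the first claim.

Take $b(\ell)=(r/r_1)^d(v(r_1)/v(r))^p$. Since $pq=d$, we have $b=1$ for $r_1\leq r\leq r_2$. On each of the other two intervals, $v$ has the form $A+Br^2$ with $A,B>0$. Hence $rv'/v$ is nondecreasing on $(0,\infty)$. As $(\log b)'=d-p\,rv'/v$, it follows that $b\leq1$ everywhere. We also have $v\geq1+r^2$ and $v(r_1)=1+d/\beta\leq2\kappa r_1^2$. Therefore
$$
b(\ell)\leq\min\big\{1,\ (1+d/\beta)^d\e^{d\ell},\ (2\kappa)^d\e^{-\beta\ell}\big\},
$$
and integration gives \eqref{b}.

Finally, regarding $v$ as a function of $x$, we have
\begin{align*}
\nabla^2(v\e^\Phi-v)&=(\e^\Phi-1)\nabla^2v+\e^\Phi(\nabla v\otimes\nabla\Phi+\nabla\Phi\otimes\nabla v)\\
&\quad+v\e^\Phi(\nabla^2\Phi+\nabla\Phi\otimes\nabla\Phi).
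\end{align*}
Since $\|\nabla^2v\|\leq2\kappa$ and $|\nabla v|\leq2\kappa r$, for $[\Phi]\leq1$ this yields
\begin{equation}\label{Hess}
\|\nabla^2(v\e^\Phi-v)\|\leq C[\Phi]\,(1+v/r^2).
\end{equation}
On the support of $\Phi$ we have $v=rv'/q\leq2\kappa r^2$. As $\omega>1$, the last claim follows.
\end{proof}

Fix a smooth function $\chi:\mR\to[0,1]$ with compact support in $(0,1)$ and $\chi=1$ on $[\frac14,\frac34]$. Put $\chi_j(\ell):=\chi(\ell/w-j+1)$.

\begin{lemma}[\bf A hidden shell]\label{Low}
There are $c,d_0>0$ with the following property. Let $d\geq d_0$ and $\e^{-cd}\leq\beta\leq\beta_c-\delta d$, and let $J$ be an integer with $100\leq J\leq100d/\beta$. Suppose that an algorithm has total variation error at most $\frac14$ and makes at most $N$ queries of order $i\in\{0,1\}$ in expectation, for every $V\in\cV_\kappa$ with $\mu_V(S_1\cup\dots\cup S_J)\geq0.99$. Then
$$
N\geq\frac{c\,J\,d^{2-i}}{\log^2J} .
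$$
\end{lemma}

\begin{proof}
The proof has three steps.

(i) We define a random target. Let $E$ be the space of symmetric $d\times d$ matrices with the Hilbert--Schmidt inner product, and let $G_1,\dots,G_J$ be independent standard Gaussian vectors in $E$. For unit vectors $\xi,\xi'\in\mR^d$,
\begin{equation}\label{cov}
\mE\big(\<\xi,G_j\xi\>\<\xi',G_j\xi'\>\big)=\<\xi,\xi'\>^2 .
\end{equation}
The operator norm $\|G_j\|$ is at most twice the maximum of $|\<\xi,G_j\xi\>|$ over a $\frac14$-net of the sphere, and there is such a net with at most $9^d$ points. Thus
\begin{equation}\label{op}
\mP(\|G_j\|>6\sqrt d)\leq2\cdot9^d\e^{-9d/2}\leq\e^{-d}.
\end{equation}
For a constant $\eta\in(0,\frac1{20}]$, put
$$
K:=8\eta^{-2}\log(4000J),\qquad\sigma^2:=\frac{\eta^2}d,\qquad\sigma_*^2:=\Big(1+\frac Kd\Big)\sigma^2,\qquad\Theta:=\e^{p^2\sigma^2/2}\geq\e^{\eta^2d/8}.
$$
Under $\mP_0$, let $A_l=\sigma G_l$ for all $l$. Under $\mP_j$, $1\leq j\leq J$, let $A_j=\sigma_*G_j$ and $A_l=\sigma G_l$ for $l\neq j$. In all cases put
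$$
V(x):=v(|x|)\e^{\Phi(x)},\qquad\Phi(x):=\sum_{l=1}^J\chi_l(\ell)\<\xi,A_l\xi\> .
$$
The summands have disjoint supports, so $[\Phi]\leq C_0\max_l\|A_l\|$ for a constant $C_0$. We fix $\eta$ so small that $9C_0\eta\leq a_*$. If $c\leq\eta^2/16$ and $d_0$ is large, then $\beta\geq\e^{-cd}$ and \eqref{b} imply
\begin{equation}\label{large}
K\leq d,\qquad J\e^{-d}\leq0.04,\qquad\int_\mR b(\ell)\dif\ell\leq w\Theta .
\end{equation}
In particular $6\sqrt d\,\sigma_*\leq9\eta$. By \eqref{op} and Lemma \ref{Flat}, $\mP_j(V\in\cV_\kappa)\geq0.96$.

(ii) We show that under $\mP_j$, $j\geq1$, most of the mass is likely to lie in $S_j$. The measure $\mu_V$ is the normalization of $\mathcal M:=b(\ell)\e^{-p\Phi}\dif\ell\dif\xi$. For $l\neq j$ we have $\mE_j\mathcal M(S_l)\leq w\Theta$. By \eqref{large}, the $\mathcal M$-mass outside $S_1\cup\dots\cup S_J$ is at most $w\Theta$. Hence
\begin{equation}\label{rest}
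\mP_j\big(\mathcal M(S_j^c)>100Jw\Theta\big)\leq0.01 .
\end{equation}
On the other hand,
$$
\mathcal M(S_j)\geq\frac w2\,Z,\qquad Z:=\int\e^{-p\<\xi,A_j\xi\>}\dif\xi,
$$
and since $p\geq d/2$,
$$
\mE_jZ=\e^{p^2\sigma_*^2/2}\geq\Theta\e^{\eta^2K/8}=4000J\Theta .
$$
The even moments of $\sqrt d\,\xi_1$ under $\dif\xi$ are at most those of a standard Gaussian variable. By \eqref{cov} and $p^2\sigma_*^2\leq2\eta^2d$, we therefore have
$$
\frac{\mE_jZ^2}{(\mE_jZ)^2}=\iint\e^{p^2\sigma_*^2\<\xi,\xi'\>^2}\dif\xi\dif\xi'\leq\int\e^{2\eta^2d\,\xi_1^2}\dif\xi\leq(1-4\eta^2)^{-1/2}\leq1.01 .
$$
By Chebyshev's inequality, $\mathcal M(S_j)\geq1000Jw\Theta$ with $\mP_j$-probability at least $0.96$. Together with \eqref{rest} and Step (i), this shows that with $\mP_j$-probability at least $0.9$,
\begin{equation}\label{good}
V\in\cV_\kappa,\qquad\mu_V(S_1\cup\dots\cup S_J)\geq0.99,\qquad\mu_V(S_j)\geq0.9 .
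\end{equation}

(iii) Run the algorithm on the random function $V$. Let $Y$ be its output, with $Y=0$ if it gives no output or attempts more than $10N$ queries, in which case we stop it. For $V$ satisfying \eqref{good}, the stopping changes the output with probability at most $0.1$. Thus
\begin{equation}\label{find}
\mP_j(Y\in S_j)\geq0.9\,(0.9-0.25-0.1)\geq0.49,\qquad1\leq j\leq J .
\end{equation}
Let $P_j$ be the law of $Y$ under $\mP_j$. Since $\sum_jP_0(S_j)\leq1$ and $J\geq100$, we get $\sum_j\|P_0-P_j\|_{\TV}\geq0.48J$, and so $\sum_j\|P_0-P_j\|_{\TV}^2\geq0.23J$.

For $x\in S_l$, the value $V(x)$ is determined by the single measurement $\<\xi,A_l\xi\>$. The pair $(V(x),\nabla V(x))$ is determined by $A_l\xi$, that is, by $d$ measurements. A query outside the shells needs no measurement. By Lemma \ref{Info}(i),
$$
0.23J\leq\frac{10Nd^{\,i}}8\Big(\frac Kd\Big)^2 .
$$
As $K\leq C\log J$, the lemma follows after decreasing $c$.
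\end{proof}

It remains to prove the lower bound in Theorem \ref{Main}(i). It holds for every tail index.

\begin{lemma}[\bf A hidden direction]\label{Lin}
There are $c,d_0>0$, depending only on $\kappa>1$, such that $Q_0(d,\beta,\kappa,\frac14)\geq cd$ for all $d\geq d_0$ and $\beta>0$.
\end{lemma}

\begin{proof}
Let $v_0(x)=1+\sqrt\kappa|x|^2$ and $r_0^2=d/(2\e^2\sqrt\kappa\,p)$. Let $\chi_0:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. For a constant $\eta\in(0,\frac18]$, let $A$ be a Gaussian vector in $\mR^d$ with law $N(0,\eta^2d\,p^{-2}\mI)$, and put
$$
V:=v_0\e^\Phi,\qquad\Phi(x):=\chi_0(r/r_0)\<A,\xi\>,\qquad y:=p|A| .
$$
For large $d$, we have $\eta d/2\leq y\leq2\eta d$ with probability at least $0.9$. We work on this event. There $[\Phi]\leq C\eta d/p$, and $1+v_0/r^2\leq Cp/d$ on the support of $\Phi$. Estimate \eqref{Hess} holds for $v_0$ as well, so $V\in\cV_\kappa$ once $\eta$ is fixed small enough.

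On $\{r\leq\e r_0\}$ we have $\e^{-d/2}\leq v_0^{-p}\leq1$. Comparing the volumes of the balls with radii $r_0$ and $\e r_0$ gives $\mu_{v_0}(r<r_0)\leq\e^{-d/2}$. Put $u=\eta/32$. For $d\geq3$, the density of $\xi_1$ at $z\in(-1,1)$ is at least $\frac12(1-z^2)^{d/2}$. Integrating over $3u\leq\xi_1\leq4u$, we obtain
$$
\mu_{v_0}(\e^{-p\Phi})\geq\frac12\int\e^{y\xi_1}\dif\xi\geq\frac u4\,\e^{3yu-16u^2d}\geq\frac u4\,\e^{2yu}.
$$
Consequently, for large $d$,
$$
\mu_V\big(|\<A,\xi\>|\leq u|A|\big)\leq\frac4u\,\e^{-2yu}\big(\e^{y-d/2}+\e^{yu}\big)\leq0.1 .
$$

Take an algorithm with error at most $\frac14$ and at most $N$ expected queries of order zero, and stop it as in the previous proof. Let $Y$ be the direction of its output, or a fixed unit vector if the output is $0$. As in \eqref{find}, $|\<A,Y\>|\geq u\eta d/(2p)$ with probability at least $0.49$. Each query needs one measurement of $A$, so Lemma \ref{Info}(ii) gives
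$$
0.49\,\frac{u^2\eta^2d^2}{4p^2}\leq(10N+1)\frac{\eta^2d}{p^2} .
$$
Hence $N\geq cd$ for large $d$.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{Main}]
The lower bound in (i) is Lemma \ref{Lin}. The lower bounds in (ii) follow from Lemma \ref{Low} with $J=\lfloor100d/\beta\rfloor$.

For the upper bounds, we first reach the error $\eps/2$ with at most $n$ log-concave samples and at most $n$ further values of $V$, where $n$ is deterministic. In case (i), if $d\geq4/\delta$, then $1-\lambda\geq\delta/5$ in Lemma \ref{Con}, so we can take $n\leq C\Lambda$. In case (ii), Lemma \ref{Rej} gives $n\leq Cd^2\Lambda^5/\beta$. Now replace each log-concave sample by the output of the sampler from Theorem \ref{LC} with accuracy $\eps/(2n)$. Coupling the two procedures step by step shows that this changes the law of the output by at most $\eps/2$ in total variation. Multiplying $n$ by the costs in Theorem \ref{LC} gives the stated bounds.
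\end{proof}

\section{Application to the ergodicity of weighted Langevin diffusions}

For $V\in\cV_\kappa$, consider the diffusion
\begin{equation}\label{Ito}
\dif X_t=-(p-1)\nabla V(X_t)\dif t+\sqrt{2V(X_t)}\,\dif W_t,
\end{equation}
whose discretization is the sampler of \cite{HFBE24}. Its generator is $V^p\,\mathrm{div}(V^{1-p}\nabla\,\cdot)$, so it is reversible with respect to $\mu_V$. Its exponential rate of convergence in $L^2(\mu_V)$ is
$$
\gap(V):=\inf_\varphi\frac{\mu_V(V|\nabla\varphi|^2)}{\Var_{\mu_V}(\varphi)},
$$
where $\varphi$ runs over the nonconstant smooth functions that are constant outside a compact set. The weighted Poincar\'e inequalities of \cite{BL09,Ng14} for general convex $V$ need $\beta\geq d$. For the class $\cV_\kappa$, the boundary between fast and slow convergence is again $\beta_c$.

\begin{theorem}\label{Gap}
\begin{enumerate}[(i)]
\item If $\beta>\beta_c+2$, then $\gap(V)\geq\beta-\beta_c-2$ for every $V\in\cV_\kappa$.
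\item Let $\kappa>1$ and $\delta\in(0,1)$. There are $c,d_0>0$ such that, whenever $d\geq d_0$ and $\e^{-cd}\leq\beta\leq\beta_c-\delta d$, some radial $V\in\cV_\kappa$ satisfies $\gap(V)\leq\e^{-cd}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $(X,\tau)$ be as in Lemma \ref{Mix}. Let $\mathcal K\varphi(t):=\nu_t(\varphi)$, regarded as an operator between the mean-zero subspaces of $L^2(\mu_V)$ and $L^2(\fm)$. On the latter space, the transition operator of the chain $(t_n)$ in Lemma \ref{Con} is $P=\mathcal K\mathcal K^*$, which is self-adjoint and nonnegative.

Let $\psi$ be a bounded Lipschitz function of $1/t$ with $\fm(\psi)=0$. By \eqref{W1} and $\mE\tau^{-1}<\infty$, we have $\fm(|P^n\psi|)\leq C_\psi\lambda^n$. Hence $\fm(\psi P^n\psi)\leq C_\psi\|\psi\|_\infty\lambda^n$ for all $n$, and the spectral measure of $\psi$ is supported in $[0,\lambda]$. Such functions $\psi$ are dense, so $\|\mathcal K\|^2=\|P\|\leq\lambda$. (This passage from a Wasserstein contraction to a spectral gap is standard, cf. \cite{HSV14}.) Decomposing the variance and using \eqref{basic}, we get
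$$
(1-\lambda)\Var_{\mu_V}(\varphi)\leq\mE\Var_{\nu_\tau}(\varphi)\leq\mE\frac{|\nabla\varphi(X)|^2}{2\tau}=\frac{\mu_V(V|\nabla\varphi|^2)}{2(p-1)} .
$$
Since $2(p-1)(1-\lambda)=\beta-\beta_c-2$, this proves (i).

(ii) With the notation of Lemma \ref{Flat}, take $V=v\e^\Phi$ and $\Phi=-\eta(\chi_1(\ell)+\chi_3(\ell))$, where the constant $\eta>0$ is so small that \eqref{Phi} holds. Under the measure $b(\ell)\e^{-p\Phi}\dif\ell\dif\xi$, the shells $S_1$ and $S_3$ have the same mass $M\geq\frac w2\e^{\eta d/2}$, and $S_2$ has mass $w$. By \eqref{b}, the complement of $S_1\cup S_3$ has mass at most $M$ if $c\leq\eta/4$ and $d$ is large. Thus
$$
\mu_V(S_1)=\mu_V(S_3)\geq\tfrac13,\qquad\mu_V(S_2)\leq\e^{-\eta d/2}.
$$
Let $\varphi$ be a fixed smooth function of $\ell$, equal to $0$ for $\ell\leq w$ and to $1$ for $\ell\geq2w$. Then $\Var_{\mu_V}(\varphi)\geq\frac19$. Its gradient vanishes outside $S_2$, and on $S_2$ we have $V|\nabla\varphi|^2\leq Cv/r^2\leq C$. Therefore $\gap(V)\leq C\e^{-\eta d/2}\leq\e^{-cd}$ for large $d$.
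\end{proof}

\begin{remark}
Below the threshold, \eqref{Ito} can thus have an exponentially large relaxation time, although the density has convex level sets. The sampler of Lemma \ref{Rej} still has polynomial cost, because it draws the scale of $X$ directly and does not have to move through the intermediate scales.
\end{remark}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{Heat}]
Convolution with an even, compactly supported mollifier preserves the bounds on the Hessian and approximates $g$ uniformly. So we may assume that $g$ is smooth. Write $\rho=\rho_g$ and $\mathcal L=\Delta-\<\nabla g,\nabla\>$. The functions $\mathcal Lu$ with $u\in C_c^\infty(\mR^d)$ are dense in the mean-zero subspace of $L^2(\rho)$ (see \cite{CFM04}). Hence
$$
\Var_\rho(g)=\sup_{u\in C_c^\infty}\Big(-2\rho(g\mathcal Lu)-\rho\big((\mathcal Lu)^2\big)\Big).
$$
By integration by parts and Bochner's formula (cf. \cite{BGL14}),
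\begin{gather*}
-\rho(g\mathcal Lu)=\rho(\<\nabla g,\nabla u\>)=\rho(\Delta u),\\
\rho\big((\mathcal Lu)^2\big)=\rho\big(\|\nabla^2u\|_{\rm HS}^2+\<\nabla u,\nabla^2g\,\nabla u\>\big)\geq\rho\big(d^{-1}(\Delta u)^2+m|\nabla u|^2\big).
\end{gather*}
Thus, for every $a\in[0,1]$, the expression under the supremum is at most
$$
\rho\Big(2a\Delta u-\frac{(\Delta u)^2}d\Big)+\rho\Big(2(1-a)\<\nabla g,\nabla u\>-m|\nabla u|^2\Big)\leq a^2d+\frac{(1-a)^2}m\rho(|\nabla g|^2).
$$
Moreover, $\rho(|\nabla g|^2)=\rho(\Delta g)\leq\kappa md$. The choice $a=\kappa/(\kappa+1)$ gives the bound $\kappa d/(\kappa+1)$.
\end{proof}

\end{document}
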